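\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemmaA}{Lemma A.1}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\NS}{\mathscr N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{On the Strong Continuity of Leray--Hopf Solutions\\ to Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leray--Hopf solutions are only known to be weakly continuous in time, so they might lose a finite amount of energy at a single instant. We show that, for every initial velocity of finite energy, the forces that admit a global Leray--Hopf solution continuous in the $L^2$-norm are dense in $L^1(0,\infty;L^2_\sigma)$. We also show that a regular solution can be carried past any blow-up time by an arbitrarily small change of the force in this space.
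\end{abstract}

\section{Introduction}
We study the forced Navier--Stokes equations in the whole space, with unit viscosity:
\begin{equation}\label{NS}
\begin{gathered}
\partial_tv+v\cdot\nabla v=\Delta v-\nabla p+f,\qquad \Div v=0\qquad\text{in }\R^3\times(0,\infty),\\
v(\cdot,0)=v_0 .
\end{gathered}
\end{equation}
The natural data of finite energy are\footnote{$L^2_\sigma$ consists of the solenoidal fields in $L^2(\R^3)$, $\PP$ is the orthogonal projection onto it, $(\cdot,\cdot)$ is the scalar product, and $\|\cdot\|_q$ is the $L^q$-norm. A solution is \emph{regular} if it is continuous in time with values in $H^\infty:=\bigcap_kH^k$.}
$$v_0\in L^2_\sigma,\qquad f\in X:=L^1(0,\infty;L^2_\sigma).$$
For such data the method of Leray \cite{Le} and Hopf \cite{Ho} yields a global weak solution that obeys
\begin{equation}\label{EI}
\|v(t)\|_2^2+2\int_{t_0}^t\|\nabla v\|_2^2\le\|v(t_0)\|_2^2+2\int_{t_0}^t(f,v),\qquad t\ge t_0,
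\end{equation}
for $t_0=0$ and for almost every $t_0>0$. The solution is continuous in time for the weak topology of $L^2$. Its kinetic energy, however, might concentrate at infinitely small scales and disappear at one instant.

This cannot happen if the energy equality holds. Lions \cite{Li} proved the equality for Leray--Hopf solutions in $L^4(0,T;L^4)$, and Galdi \cite{Ga} for all distributional solutions in that class with $v_0\in L^2_\sigma$ and $f=0$. Neither theorem says whether solutions with these properties exist for large data. Strong continuity is also the hypothesis on which Ball's construction of a global attractor rests \cite{Ba}; see also \cite{CF}. At a first blow-up time, concentration of energy has been excluded under further assumptions, such as Type I bounds \cite{LS}. The recent preprint \cite{MT} asserts the energy equality at almost every time for limits of Leray's approximations. It leaves strong continuity open, and we make no use of it.

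Another classical approach is to fix $v_0$ and vary $f$. Fursikov \cite{Fu} showed that the forces with a strong solution are dense in $L^q(0,T;H^{-1})$ for $q<4/3$. Sohr and von Wahl \cite{SW} proved density in $L^r(0,T;L^q)$ when $2/r+3/q>4$. In these topologies a small force may do a large amount of work, and so it can remove the dangerous part of the flow. The space $X$, where $2/r+3/q=7/2$, is of a different kind: a force that is small in $X$ does almost no work. In the opposite direction, starting from OpenAI's construction of blow-up with a smooth force (see \cite{LR}), Cao, Chi and Nie \cite{CCN} showed that the smooth forces producing blow-up are dense in $X$.

Our main result is that discontinuities can always be avoided by a perturbation that is small in $X$.

\begin{theorem}\label{T1}
Let $v_0\in L^2_\sigma$, $f\in X$ and $\eps>0$. There is $F\in X$ with $\|F-f\|_X<\eps$ such that \eqref{NS}, with force $F$, has a global weak solution
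$$v\in C([0,\infty);L^2_\sigma)\cap L^2_{\rm loc}([0,\infty);H^1).$$
This solution satisfies the local energy inequality, and it satisfies \eqref{EI}, with $F$ in place of $f$, for all $0\le t_0\le t$.
\end{theorem}

No smallness, symmetry or further regularity is required of the data. We do not obtain the energy equality; see Remark \ref{R1}.

The second result comes from the same construction. Leray's lower bound $c\|\nabla v_0\|_2^{-4}$ for the lifespan of a regular solution is too short to be combined with the finiteness of $\int\|\nabla v\|_2^2$. A small force lowers the exponent from $4$ to $2$.

\begin{theorem}\label{T2}
{\rm(a)} For every $\eps>0$ there is $c>0$ with the following property. If $v_0\in H^\infty\cap L^2_\sigma$, $\|v_0\|_2\le A$ and $\|\nabla v_0\|_2\le A\mu$, then for some $f$ with $\|f\|_X\le\eps A$ problem \eqref{NS} has a regular solution on $[0,c\mu^{-2}]$.

{\rm(b)} Let $v$ be a regular solution on $[0,T)$, $T<\infty$, with force $f\in X$. For every $\eps>0$ there is $F$, equal to $f$ outside $(T-\eps,T+\eps)$ and with $\|F-f\|_X<\eps$, for which the solution is regular on some interval $[0,T']$ with $T'>T$.
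\end{theorem}

Since the force cannot absorb the concentrating energy, the proof makes the fluid dissipate it. We use the force to set in motion a very thin and very fast ribbon of fluid, of small energy, which can be steered almost freely. When it is led through the regions of largest strain, its energy grows exponentially at the expense of the surrounding flow. The collected energy is then passed to a shear wave, which viscosity destroys.

The idea that small forces can steer a fluid between states of equal energy is due to Shnirelman \cite{Sh}. The realization of a prescribed stress by small-scale motion comes from convex integration \cite{DS}, and its realization by a time average of moving structures from \cite{BCK}. The model in Lemma \ref{L1} is a variant of Ladyzhenskaya's nonlinear viscosity \cite{La}. In Lemma \ref{L2} we use random dyadic grids as in \cite{NTV}, and we cut off a vector potential as in \cite{CCN}.

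\section{Proof of Theorem \ref{T2}}
We write $Dv$ for the symmetric part of $\nabla v$, and we set $\NS_\nu v:=\partial_tv+v\cdot\nabla v-\nu\Delta v$. Fix a radial mollifier $\theta_r\ge0$ supported in $B_r$. Let $E_r$ be the radial solution of $-\Delta E_r=\delta_0-\theta_r$ that vanishes outside $B_r$. For every vector field $F$,
\begin{equation}\label{split}
F-\theta_r*F=\Div\mathscr R_rF=\curl\curl(E_r*F)-\nabla\Div(E_r*F),
\end{equation}
where $\mathscr R_rF:=\Div(E_r*F)I-2D(E_r*F)$. This tensor is symmetric, and $\|\mathscr R_rF\|_1\le Cr\|F\|_1$.

A \emph{path} is a continuous, piecewise smooth map $W:[0,\tau]\to H^\infty\cap L^2_\sigma$. It is the regular solution with force $g=\PP\NS_1W$. Its \emph{cost} is $\int_0^\tau\|g\|_2$, and its \emph{size} is $\sup_t(\|W\|_{H^3}+\|g\|_2)$. Linear interpolation from $W_0$ to $W_1$ in time $\sigma$, called a \emph{ramp}, costs at most $\|W_1-W_0\|_2+C\sigma$, where $C$ depends on the $H^3$-norms of $W_0$ and $W_1$. We may therefore allow finitely many jumps, charge each one its $L^2$-norm, and replace them by short ramps at the end.

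To a large number $K$ we attach the parameters
\begin{equation}\label{par}
\lambda=\log K,\qquad\delta=\lambda^{-1/10},\qquad\ell=\delta^2,\qquad s=\exp(-\lambda^{1/3}).
\end{equation}
Every positive power of $s$ is smaller than every negative power of $\lambda$, for large $K$. A function is \emph{moderate} if each of its derivatives is bounded by a power of $K$ whose exponent depends only on the order of the derivative. If $Q$ is a cube of side $h$, then $Q[\ell]$ is the set of its points at distance more than $\ell h$ from $\partial Q$.

We need three preparatory lemmas. The first one brings to rest a rapidly oscillating flow in a cube.

\begin{lemma}\label{L1}
There are absolute constants $N$ and $C$ with the following property. For each large $K$ there are a time $T\le3s^{1/2}$, four instants in $[0,T]$, and a bounded function $\phi$ with $\int_0^T\phi\le C\delta$, all depending only on $K$, such that the following holds.

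Let $Q=(0,1)^3$ and $0<\nu\le K^{-N}$. Let $v=\curl\curl B$, where $B\in H^3$ is supported in $Q[7\ell]$, and suppose
$$\|v\|_2\le1,\qquad\|\nabla v\|_2\le K,\qquad\|\nabla B\|_2\le s .$$
Then there is a solenoidal field $W$ on $[0,T]$ that goes from $v$ to $0$ and is smooth except for jumps of norm at most $C\delta$ at the four instants. It satisfies
$$\NS_\nu W=g+\nabla q,\qquad\|g(t)\|_2\le\phi(t).$$
The functions $W,g,q$ are supported in $Q[2\ell]$. After the initial jump, the spatial $C^3$-norm of $W$ is bounded in terms of $K$ and $\nu$.
\end{lemma}

\begin{proof}
In this proof, \emph{small} means $O(s^c)$ for an absolute $c>0$. Put $T_1=s^{1/2}$ and $\alpha=\alpha_0/4$, where $\alpha_0$ is the constant of Lemma A.1 in the Appendix.

\emph{Step 1: an auxiliary system.} Let $S$ be convolution with $\theta_{K^{-2}}$, and let $p\in[\lambda,2\lambda]$ be an even integer, so that $K^{1/p}=O(1)$. Let $0\le\chi\le1$ be a standard cut-off, equal to $1$ on $Q[7\ell]$ and supported in $Q[6\ell]$. For $y\in L^2_\sigma$ define
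\begin{gather*}
w=Sy,\qquad\psi=\curl(-\Delta)^{-1}w,\qquad b=\curl(\chi\psi)=\chi w+\nabla\chi\times\psi,\\
L=(1+\|Dw\|_p^p)^{1/p},\qquad e=\delta^2+\tfrac12(\|Sv\|_2^2-\|y\|_2^2),\qquad R=\alpha eL^{1-p}|Dw|^{p-2}Dw .
\end{gather*}
We solve the locally Lipschitz differential equation
\begin{equation}\label{model}
y'=S\PP(\Div R-b\cdot\nabla w),\qquad y(0)=Sv,
\end{equation}
in $L^2_\sigma$. Testing with $y$ gives
$$e'=\int R:Dw=\alpha eL^{1-p}(L^p-1)\ge\alpha e(L-1)\ge0 .$$
Hence the solution is global, $\|y\|_2$ is nonincreasing, $\delta^2\le e\le1$, and
\begin{equation}\label{BKM}
\|R\|_{p'}\le\alpha e,\qquad\int_0^{T_1}L\le C\log\lambda .
\end{equation}

The derivatives of $w$ are bounded by powers of $K$. Since $K^{1/p}=O(1)$, interpolation gives $\|Dw\|_\infty\le CL$ and $\|w\|_{2p/(p-2)}\le C$. We have $\Delta w=2\Div Dw$, so the dyadic piece of $w$ at frequency $2^j$ is bounded by $C\min(2^{3j/2},2^{-j}L)$. Summation yields $|w|+|\psi|+|\nabla\psi|\le CL^{3/5}$, and therefore $\|Db\|_\infty\le C(L+\ell^{-5})$.

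Now test \eqref{model} with $-\Delta y$. At each time $R$ is a pointwise monotone function of $Dw$, so its contribution has a favorable sign. Thus $\frac12\frac d{dt}\|\nabla y\|_2^2\le\|Db\|_\infty\|\nabla y\|_2^2$, and \eqref{BKM} gives
\begin{equation}\label{H1}
\|\nabla y\|_2\le K\lambda^C\qquad\text{on }[0,T_1].
\end{equation}

Integrating \eqref{model}, we have
$$y=S\PP\Div\Sigma,\qquad\Sigma=-2DB+\int_0^t(R-w\otimes b).$$
The crude bound $\|b\|_2\le C/\ell$ shows that $\|\Sigma\|_{p'}$ is small on $[0,T_1]$. Splitting at a frequency $k\ge1$ gives $\|\psi\|_2\le Ck^{3/2}\|\Sigma\|_{p'}+k^{-1}$. So $\|\psi\|_2$ is small, and so is $\|b-\chi w\|_2$.

It follows that the symmetric part of $\Sigma$ has $L^{p'}$-norm at most $C(s+t)$. The skew part comes only from $w\otimes(b-\chi w)$, and has norm at most $t/p$. Korn's inequality $\|\nabla w\|_p\le Cp\|Dw\|_p$ then gives
$$\|y(t)\|_2^2=-\int\Sigma:\nabla w\le C(s+t)L(t).$$
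If $\|y(T_1)\|_2>\delta$, this would imply $\int_0^{T_1}L\ge c\,\delta^2\log(T_1/s)\ge c'\lambda^{2/15}$, contrary to \eqref{BKM}. Hence $\|b(T_1)\|_2\le2\delta$. Note also that $\|b(0)-v\|_2$ is small.

\emph{Step 2: the equation for $b$.} By the Calder\'on--Zygmund inequality,
$$\partial_tw=S^2(\Div R-b\cdot\nabla w)+\nabla q_1,\qquad\|q_1\|_{p'}+\|\partial_t\psi\|_{p'}\le Cp .$$
The identity \eqref{split} also holds for the radial kernel of $S^2$. With \eqref{H1}, it shows that $(1-S^2)(b\cdot\nabla w)$ is the divergence of a symmetric tensor $R_1$ of small $L^1$-norm. Moreover,
$$\chi\,b\cdot\nabla w=b\cdot\nabla b-(b\cdot\nabla\chi)w-b\cdot\nabla(\nabla\chi\times\psi).$$
Since $\partial_tb=\chi\partial_tw+\nabla\chi\times\partial_t\psi$, we obtain
$$\partial_tb+b\cdot\nabla b=\Div\big(\chi(S^2R+R_1)\big)+\nabla(\chi q_1)+F.$$
Here $F$ collects the terms that contain derivatives of $\chi$, and $\|F\|_1\le C\lambda^2$. Apply \eqref{split} to $F$ with $r=s^{1/10}$. The result is
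\begin{equation}\label{relaxed}
\partial_tb+b\cdot\nabla b=\Div\tilde R+\nabla\tilde q+\tilde g,
\end{equation}
where all terms are supported in $Q[5\ell]$, $\tilde R$ is symmetric, $\|\tilde R\|_1\le\alpha e+O(s^c)$, and $\|\tilde g\|_2\le s^{-1/4}$.

Set $\tilde e(t)=\delta^2+\int_0^t\!\int\tilde R:\nabla b$. By the energy identity for \eqref{relaxed}, $\tilde e$ differs by a small amount from $\delta^2+\frac12(\|b(0)\|_2^2-\|b\|_2^2)$. So $\tilde e\ge e-O(s^c)$, and
\begin{equation}\label{budget}
\tfrac12\delta^2\le\tilde e\le1,\qquad\|\tilde R\|_1\le2\alpha\tilde e .
\end{equation}

\emph{Step 3: transfer to a shear wave.} We prolong \eqref{relaxed} and \eqref{budget} over two more intervals, each of length $T_2=K^{-C_1}$, where $C_1$ is large. On the first one we let $b$ decrease linearly to $0$, with $\tilde R=0$. This requires $\|\tilde g\|_2\le C\delta/T_2$.

Next put $\kappa=T_2^{-4}$, and fix a bump function $\chi_1$ supported in $Q[1/3]$. For a $2\pi$-periodic function $\Theta$ with $|\Theta|\le1$, define
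$$Y_\Theta=\curl\Big(\kappa^{-1}\chi_1\,{\rm Im}\big[e^{i\kappa x_2}\Theta(x_3/\sqrt\nu)\big]e_3\Big).$$
Its components are $O(1)$, $O(1/\kappa)$ and $0$, so $|Y_\Theta\cdot\nabla Y_\Theta|\le C$. On the second interval take
$$b=a(t)Y_1,\qquad\tilde R=a'\,\mathscr R_rY_1,\qquad r=\kappa^{-1/2},$$
with $a$ linear and initially zero. Since $|\theta_r*Y_1|\le C\kappa^{-1/2}$, we have
$$\tilde e'=-aa'\,(Y_1-\theta_r*Y_1,Y_1),$$
and the scalar product is bounded below by a positive constant. So a final value $a_1\le C$ of $a$ makes $\tilde e$ end at $\delta^2/2$. On this interval $\|\tilde R\|_1\le CT_2$ and $\|\tilde g\|_2\le C$.

Extend $b$ by its end values and $\tilde R$ by zero, and mollify \eqref{relaxed} in time on the scale $K^{-C_2}$, with $C_2$ large. This changes $\tilde e$ and the nonlinear term by $O(1/K)$, and it makes $b$ and $\tilde R$ moderate. Lemma A.1 now removes the stress. We obtain a motion, lasting at most $2T_1$, that starts within $C\delta$ of $v$ and ends within $C\delta$ of $a_1Y_1$. Its force is bounded by a function of $t$ that depends only on $K$ and has integral at most $C\delta$.

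\emph{Step 4: dissipation.} Let $\chi_2$ be a bump function supported in $Q[1/4]$, with $\chi_2=1$ on $Q[1/3]$. Put $z=x_3/\sqrt\nu$ and
$$Z=-\delta\curl(\sqrt\nu\,\chi_2\cos z\;e_1).$$
Then $Z=\delta\sin z\,e_2$ on $Q[1/3]$, $\|Z\|_2\le C\delta$, and $|\NS_\nu Z|\le C$. Jump to $a_1Y_1+Z$. For a time $\kappa^{-3/4}$ take
$$W=a_1Y_\Theta+Z,\qquad\Theta=\exp(-i\delta\kappa t\sin z).$$
Here $Y_\Theta\cdot\nabla Z=0$, $|(\partial_t+Z\cdot\nabla)Y_\Theta|\le C$ and $|\Theta_{zz}|\le C\kappa^{1/2}$. If $N$ is so large that $\nu\kappa^2\le1$, it follows that $|\NS_\nu W|\le C\kappa^{1/2}$. The time integral of this bound is $C\kappa^{-1/4}$.

Now remove $Z$ by a jump, and let $\Theta$ solve $\Theta_t=\Theta_{zz}$ for a time $T_1/2$. During this time $|\NS_\nu W|\le C$. By van der Corput's lemma, the Fourier coefficients of $\exp(-i\delta\kappa^{1/4}\sin z)$ are uniformly $O((\delta\kappa^{1/4})^{-1/3})$. So at the end
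$$\|W\|_2^2\le C(\delta\kappa^{1/4})^{-2/3}T_1^{-1/2}\le\delta^2,$$
and a last jump leads to $0$.
\end{proof}

It is important that $\phi$ and the instants of the jumps do not depend on $v$ or $\nu$. This allows us to use Lemma \ref{L1} in many cubes at once and to add the costs in $\ell^2$.

\begin{lemma}\label{L2}
There are absolute constants $\beta\in(0,1/4)$, $\Lambda_*$ and $C$ with the following property. Let $\Lambda\ge\Lambda_*$, and define \eqref{par} with $K=\Lambda^{2\beta}$. Let $u\in H^\infty\cap L^2_\sigma$ satisfy
$$\|u\|_2\le A,\qquad\|\nabla u\|_2\le A,\qquad\|\nabla u\|_\infty\le\Lambda .$$
Then there are $\rho\in[\Lambda^{1-2\beta},\Lambda^{1-\beta}]$ and a path from $u$ to a field $U$ with
$$\|U\|_2\le A,\qquad\|\nabla U\|_2\le A,\qquad\|\nabla U\|_\infty\le\rho .$$
The path lasts at most $\delta/\rho$ and costs at most $C\delta A$. Its size is bounded in terms of $\Lambda$, $A$ and $\|u\|_{H^3}$.
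\end{lemma}

\begin{proof}
Fix $\beta$ with $1-2\beta\ge2\beta N$.

\emph{Step 1: a slow and a fast part.} Let $P_\rho$ be the nearest-point projection onto the closed convex set $\{w\in L^2_\sigma:\|\nabla w\|_\infty\le\rho\}$. It is a contraction, fixes $0$, and commutes with translations. So it increases neither $\|\cdot\|_2$ nor $\|\nabla\cdot\|_2$. For $\rho<\rho'$, convexity gives
$$\|P_{\rho'}u-P_\rho u\|_2^2\le\|u-P_\rho u\|_2^2-\|u-P_{\rho'}u\|_2^2 .$$
Put $G=s^{-10}$. The interval $[\Lambda^{1-2\beta},\Lambda^{1-\beta}]$ contains more than $\delta^{-2}$ consecutive intervals of the form $[\rho,G^2\rho]$. For one of them, with $\rho_1=G\rho$ and $\rho_2=G^2\rho$, we have $\|P_{\rho_2}u-P_\rho u\|_2\le\delta A$. Set
$$U=\theta_\delta*P_\rho u,\qquad v=u-P_{\rho_2}u .$$
Then $U$ has the required bounds, $\|u-U-v\|_2\le C\delta A$, $\|v\|_2\le A$, $\|\nabla v\|_2\le2A$ and $\|\nabla v\|_\infty\le2\Lambda$.

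The variational inequality for $P_{\rho_2}$ gives $|(v,\varphi)|\le A^2\rho_2^{-1}\|\nabla\varphi\|_\infty$ for $\varphi\in L^2_\sigma$. By the Hahn--Banach theorem there is a matrix-valued measure $\Sigma$, of mass at most $A^2/\rho_2$, such that $(v,\varphi)=\int\nabla\varphi:d\Sigma$ whenever, in addition, $\nabla\varphi\in C_0$. Taking $\varphi=\PP(\theta_r(x-\cdot)e_i)$, we find
\begin{equation}\label{low}
|\theta_r*v(x)|\le C\int(r+|x-y|)^{-4}\,d|\Sigma|(y).
\end{equation}

\emph{Step 2: choice of cubes.} The measure $\mathfrak m=|v|^2dx+\rho_2|\Sigma|$ has mass at most $2A^2$. Call a ball $B_r(y)$ \emph{heavy} if $\mathfrak m(B_r(y))\ge\rho_1^2r^5$. Let $h(x)$ be the larger of $1$ and the supremum of $r-|x-y|/10$ over all heavy balls. This function is bounded and $\frac1{10}$-Lipschitz.

In a translate of the dyadic grid, take the maximal cubes $Q$ whose side satisfies $h_Q\le\inf_Qh$. They partition $\R^3$, and $h_Q\le h\le3h_Q$ on $Q$. For $x\in Q$ the ball $B_{4h_Q}(x)$ is therefore not heavy, so
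\begin{equation}\label{cube}
\mathfrak m(3Q)\le C\rho_1^2h_Q^5 .
\end{equation}
Call $Q$ \emph{large} if $h_Q\ge2$. A large cube lies in a fixed dilate of a heavy ball of radius at least $h_Q/2$. Apply Vitali's lemma to these balls and use the disjointness of the cubes. This gives
\begin{equation}\label{sum}
\sum_{Q\text{ large}}\rho_1^2h_Q^5\le CA^2 .
\end{equation}
For a given $x$, the side of the cube containing it can take at most two values. So, for a random translate of the grid, $x$ lies in $\bigcup(Q\setminus Q[8\ell])$ with probability at most $C\ell$. We fix a translate for which
\begin{equation}\label{margin}
\sum_Q\int_{Q\setminus Q[8\ell]}|v|^2\le C\ell A^2 .
\end{equation}

Define $\bar v=\theta_{sh_Q}*v$ on each $Q$. The Lipschitz property of $h$ bounds the kernel in \eqref{low}, for $r=sh_Q$, by $Cs^{-4}(h(y)+|x-y|)^{-4}$. Let $M$ be the maximal operator. For $0\le\varphi\in L^2$ we get
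$$\int|\bar v|\varphi\le Cs^{-4}\sum_Q|\Sigma|(Q)\,h_Q^{-1}\inf_QM\varphi\le Cs^{-4}\Big(\sum_Q|\Sigma|(Q)^2h_Q^{-5}\Big)^{1/2}\|\varphi\|_2 .$$
By \eqref{cube}, the last sum is at most $C(\rho_1^2/\rho_2)(A^2/\rho_2)=CA^2G^{-2}$. Hence $\|\bar v\|_2\le CsA$.

For a large cube, let $\chi_Q$ be a standard cut-off, equal to $1$ on $Q[8\ell]$ and supported in $Q[7\ell]$. Set
$$B_Q=\chi_Q\,E_{sh_Q}*v,\qquad v_Q=\curl\curl B_Q .$$
By \eqref{split} and \eqref{cube}, $\|v_Q-\chi_Q(v-\bar v)\|_2\le Cs\ell^{-1}\rho_1h_Q^{5/2}$. The other cubes have side $1$, and on their union $v-\bar v$ has norm at most $Cs\|\nabla v\|_2$. Together with \eqref{sum} and \eqref{margin}, this gives
$$\Big\|u-U-\sum_{Q\text{ large}}v_Q\Big\|_2\le C\delta A .$$

From now on only large cubes are considered. In $Q$ we use $h_Q$ as the unit of length and $(C_0\rho_1)^{-1}$ as the unit of time, with $C_0$ a large absolute constant. By \eqref{cube} and $\Lambda/\rho_1\le K$, the rescaled $v_Q$ satisfies the hypotheses of Lemma \ref{L1}. The rescaled viscosity is
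$$\nu=(C_0\rho_1h_Q^2)^{-1}\le K^{-N}.$$
Returning to the original variables, we obtain motions $W_Q$ from $v_Q$ to $0$ with a common duration $\tau\le3s^{1/2}/\rho_1$. Their forces have disjoint supports and a common time profile, and their jumps are simultaneous. By \eqref{sum}, their combined cost is at most $C\delta A$.

\emph{Step 3: gluing.} Let $x_Q(t)$ be the trajectory of the steady field $U$ that starts at the center of $Q$. Translate $Q$ and $W_Q$ along it. The flow of $U$ is bi-Lipschitz, and on $Q$ it differs from this translation by at most $C\rho\tau h_Q\ll\ell h_Q$. So the translated sets $Q[\ell]$ remain disjoint.

With $y=x-x_Q(t)$, put
$$c_Q=\curl\Big(\tilde\chi_Q(y)\int_0^1\big[U(x_Q+\vartheta y)-U(x_Q)\big]\times\vartheta y\,d\vartheta\Big).$$
Here $\tilde\chi_Q$ equals $1$ on the translate of $Q[2\ell]$ and is supported in that of $Q[\ell]$. Then $\tilde U=U-\sum c_Q$ equals $\dot x_Q$ on the translate of $Q[2\ell]$. Since $|\nabla U|\le\rho$ and $|\nabla^2U|\le C\rho/\delta$,
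$$|c_Q|\le C\ell^{-1}\rho h_Q,\qquad|\nabla c_Q|+|\Delta c_Q|\le C\ell^{-3}\rho,\qquad|(\partial_t+\dot x_Q\cdot\nabla)c_Q|\le C\ell^{-1}\rho|\dot x_Q| .$$
On the translated cube, $|\dot x_Q|\le|U|+C\rho h_Q$. Also $\|U\cdot\nabla U\|_2\le\rho A$ and $\|\Delta U\|_2\le CA/\delta$. Using \eqref{sum}, we conclude that
$$\|\tilde U-U\|_2\le C\ell^{-1}A/G,\qquad\|\NS_1\tilde U\|_2\le C\ell^{-4}\rho A .$$

Jump from $u$ to the sum of $\tilde U$ and the translated $W_Q$, follow this field for the time $\tau$, and then jump to $U$. By Galilean invariance there are no cross terms, because $\tilde U=\dot x_Q$ on the support of $W_Q$. The total cost is at most $C\delta A+C\ell^{-4}\rho\tau A\le C\delta A$.

Finally, \eqref{sum} bounds the number and the sides of the cubes in terms of $A$. The viscosities are therefore bounded below in terms of $A$ and $\Lambda$, which gives the assertion on the size.
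\end{proof}

For $A,\mu,\Lambda_0>0$ we set
$$\mathscr L(A,\mu,\Lambda_0)=\{U\in L^2_\sigma:\ \|U\|_2\le A,\ \|\nabla U\|_2\le A\mu,\ \|\nabla U\|_\infty\le\Lambda_0\mu^2\}.$$

\begin{lemma}\label{L3}
For every $\eps\in(0,1)$ there is $\Lambda_0=\Lambda_0(\eps)$ with the following property. Let $w\in L^2_\sigma$, $\|w\|_2\le A$ and $\|\nabla w\|_2\le A\mu$. Then there is a path $W$, of duration at most $\mu^{-2}$ and cost at most $\eps A$, whose end point $U$ lies in $\mathscr L(A,\mu,\Lambda_0)$ and which satisfies
$$\|W(0)-w\|_2\le\eps A,\qquad|(w-U,U)|\le\eps A^2 .$$
Its size is bounded in terms of $\eps$, $A$ and $\mu$ only.
\end{lemma}

\begin{proof}
By the Navier--Stokes scaling we may take $\mu=1$. Let $\eps'=c\eps^2$ with $c$ small, and put $W(0)=\theta_{\eps'}*w$. Its Lipschitz constant is at most $\Lambda:=C(\eps')A$. Apply Lemma \ref{L2} repeatedly, replacing $\Lambda$ by $\rho$ each time, for as long as $\Lambda>\Lambda_0$.

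At each step $\log\Lambda$ is multiplied by at most $1-\beta$. So the numbers $\delta$ have sum at most $C(\log\Lambda_0)^{-1/10}$, \emph{however many steps are needed}. For large $\Lambda_0$ the total cost is at most $\eps'A$. Since $\rho$ decreases from step to step, the total duration $\tau$ satisfies $\tau(1+\|\nabla U\|_\infty)\le\eps'$.

Along the path $\|W\|_2\le2A$ and $\int\|\nabla W\|_2^2\le CA^2$. Testing its equation with $U$, we obtain
$$|(U-W(0),U)|\le4A^2\tau\|\nabla U\|_\infty+CA^2\tau^{1/2}+\eps'A^2\le CA^2\sqrt{\eps'} .$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Join $v_0$ to $W(0)$ by a ramp and follow the path of Lemma \ref{L3}. Then let $U$ evolve by the heat equation for the time $\eps/(\Lambda_0\mu^2)$. During this last part the force is at most $\Lambda_0\mu^2A$ in $L^2$. The total cost is at most $4\eps A$, which proves (a) after renaming $\eps$.

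(b) Let $A>0$ bound $\|v\|_2$, and let $c$ be given by (a) for the parameter $\eps/(2A)$. Since $\int_0^T\|\nabla v\|_2^2<\infty$, we have
$$\liminf_{t\to T}\,(T-t)\|\nabla v(t)\|_2^2=0 .$$
So there are times $t$ arbitrarily close to $T$ at which $\|\nabla v(t)\|_2\le A\mu$, where $c\mu^{-2}=2(T-t)$. On $[t,2T-t]$ replace $f$ by the force given by (a) for the datum $v(t)$. The change in $X$ is at most $\eps/2+\int_t^{2T-t}\|f\|_2$, which is less than $\eps$ for $t$ close to $T$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
By density we may assume that $\|f(t)\|_2$ is bounded and that $\eps<1$. Put $A=\|v_0\|_2+\|f\|_X+1$. In this section, constants $C$ may depend on $A$.

We use Leray's approximation
\begin{equation}\label{moll}
\partial_tv+\PP(Jv\cdot\nabla v)=\Delta v+F,\qquad v(0)=v_0,
\end{equation}
where $J$ is a spatial mollifier and $\|F-f\|_X\le1$. It has a unique solution in $C([0,\infty);L^2_\sigma)$. The function $\|v(t)\|_2+\int_t^\infty\|F\|_2$ is nonincreasing and at most $A$, and $\int_0^\infty\|\nabla v\|_2^2\le A^2$.

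We need two energy estimates. For a time-independent $U\in H^1\cap L^2_\sigma$ with bounded gradient, and $t_0\le t$,
\begin{equation}\label{E1}
\|v(t)-U\|_2\le\|v(t_0)-U\|_2+A(t-t_0)\|\nabla U\|_\infty+(t-t_0)^{1/2}\|\nabla U\|_2+\int_{t_0}^t\|F\|_2 .
\end{equation}
For a path $W$ with force $g$, shifted so as to start at time $t_0$,
\begin{equation}\label{E2}
\|v(t)-W(t)\|_2\le\exp\Big(\int_{t_0}^t\|\nabla W\|_\infty\Big)\Big(\|v(t_0)-W(t_0)\|_2+\int_{t_0}^t\|F-g\|_2+o(1)\Big).
\end{equation}
Here $o(1)\to0$ as $J\to I$, uniformly over paths of bounded size and duration.

\emph{Step 1: a list of interventions.} We prepare interventions numbered $n=1,2,\dots$, each of which will be used at most once. They are grouped into consecutive blocks. Block $j$ has tolerance $d=2^{-j}$ and consists of a finite number, larger than $4A^2d^{-2}+1$, of interventions.

We define inductively a nonincreasing sequence $\eta_n>0$ and a nondecreasing sequence $B_n$. We start from $\eta_0=\eps/2$ and a bound $B_0$ for $\|f(t)\|_2$. When block $j$ begins, we fix $U_j\in H^3\cap L^2_\sigma$ with $\|U_j-v_0\|_2\le d$, and we enlarge the current $B_{n-1}$ so that it bounds $\|U_j\|_{H^3}$.

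For $n$ in block $j$, make the following choices in order.
\begin{itemize}
\item Take $\eps_n\le c\min(2^{-n}\eta_{n-1},d^2)$, where $c=c(A)$ is small. Let $\Lambda_0=\Lambda_0(\eps_n)$ be given by Lemma \ref{L3}.
\item Take $\vartheta>0$ with $4A\Lambda_0\vartheta+2A\sqrt\vartheta\le d$.
\item Take $\sigma>0$ with $B_{n-1}(\sigma^{1/2}+\sigma+\sigma/\vartheta)\le\eps_n$, and put $\sigma'=\sigma e^{-2/\vartheta}$.
\end{itemize}
Let $\mathscr M_n$ be the finite set of powers of two $\mu$ with $\vartheta/\sigma\le\mu^2\le4\vartheta/\sigma'$. Define
$$\mathscr T_n=\bigcup_{\mu\in\mathscr M_n}\big\{w\in L^2_\sigma:\ \|w\|_2\le A,\ \|\nabla w\|_2\le A\mu,\ \dist_{L^2}(w,\mathscr L(A,\mu,\Lambda_0))\ge d\big\}.$$
This set is closed in $L^2$.

To each $w\in\mathscr T_n$ assign a path given by Lemma \ref{L3} with parameter $\eps_n$. The sizes of these paths are uniformly bounded, so the exponential factors in \eqref{E2} have a common bound $E\ge1$. Put $\eta_n=\eps_n/E$.

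Prefix to each path a ramp that starts from a mollification of $w$ lying within $\eta_n$ of $w$. Since $\mathscr T_n$ is bounded in $H^1$, the mollification scale and the length of the ramp can be chosen independently of $w$. We take the ramp so short that the exponential factor is at most $2E$, the duration is at most $2\sigma/\vartheta$, and the cost is at most $C\eps_n$. Let $B_n\ge B_{n-1}$ bound the sizes of the resulting paths.

The end point $U$ of the path assigned to $w$ satisfies
\begin{equation}\label{drop}
\|w\|_2^2-\|U\|_2^2=\|w-U\|_2^2+2(w-U,U)\ge d^2-2\eps_nA^2 .
\end{equation}

\emph{Step 2: the approximate solutions.} Fix $k$, and use only the first $k$ blocks. Choose $J$ so close to $I$ that the term $o(1)$ in \eqref{E2} is at most $\eta_n$ for every $n$ in these blocks.

The blocks operate simultaneously, as follows. The first intervention of each block begins to \emph{wait} at $t=0$. A waiting intervention $n$ becomes \emph{active} at the first time when $v(t)\in\mathscr T_n$. It stays active for the duration of the path assigned to that state. After that, the next intervention of the same block begins to wait. The force $F(t)$ in \eqref{moll} is that of the active path of largest index, and it is $f(t)$ if none is active. There are finitely many switches, so this rule defines $v$ and $F$.

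Let $F_n$ be obtained from $F$ by ignoring the interventions of index larger than $n$, while keeping the activation times. Then $F_0=f$, $\|F_n(t)\|_2\le B_n$, and
\begin{equation}\label{Fn}
\|F_n-F_{n-1}\|_X\le C\eps_n+2B_{n-1}\sigma/\vartheta\le C\eps_n,\qquad\|F-F_n\|_X\le\eta_n .
\end{equation}
While $n$ is active, $F_n$ is the force of its path. By \eqref{E2}, $v$ then stays within $C\eps_n$ of that path. By \eqref{drop}, a completed intervention lowers $\|v\|_2$ by at least $d^2/(4A)$. Hence at most $4A^2d^{-2}$ interventions of block $j$ are completed, and no block is ever exhausted.

We claim that for $j\le k$ and all $t\ge0$,
\begin{equation}\label{tail}
\dist_{L^2}\big(v(t),\{U:\|U\|_{H^1}\le C_j\}\big)\le C2^{-j},
\end{equation}
with $C_j$ independent of $k$.

This is clear if an intervention of block $j$ is active at time $t$. Otherwise some $n$ in this block has been waiting since a time $t_0\le t$. On $[t_0,t]$ we have $F_n=F_{n-1}$. By \eqref{Fn}, the integral of $\|F\|_2$ over any subinterval of length at most $\sigma$ is then at most $d$.

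Suppose first that $t-t_0\le\sigma$. Apply \eqref{E1}, taking for $U$ either $U_j$ or the end point of the preceding path of the block. In both cases $\|U\|_{H^3}\le B_{n-1}$ and $\|v(t_0)-U\|_2\le d$, and \eqref{tail} follows.

Suppose now that $t-t_0>\sigma$. Since $\int\|\nabla v\|_2^2\le A^2$, there is $t'\in[t-\sigma,t-\sigma']$ with
$$(t-t')\|\nabla v(t')\|_2^2\le A^2\vartheta .$$
Choose $\mu\in\mathscr M_n$ with $\vartheta\le\mu^2(t-t')\le4\vartheta$, so that $\|\nabla v(t')\|_2\le A\mu$. As $v(t')\notin\mathscr T_n$, some $U\in\mathscr L(A,\mu,\Lambda_0)$ lies within $d$ of $v(t')$. Estimate \eqref{E1} on $[t',t]$ gives $\|v(t)-U\|_2\le3d$. This proves \eqref{tail}.

\emph{Step 3: the limit.} Denote the objects of Step 2 by $v^k$, $F^k$ and $F^k_n$, and let $k\to\infty$ with $J\to I$. Along a diagonal subsequence, each $F_n^k$ converges weakly-$\star$ in $L^\infty(0,\infty;L^2)$. By \eqref{Fn}, these limits converge in $X$, as $n\to\infty$, to a force $F$ with $\|F-f\|_X\le\eps/2$.

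By the usual compactness argument \cite{Le,CKN}, we may assume that $v^k\to v$ weakly in $L^2$ at every time and strongly in $L^3_{\rm loc}(\R^3\times[0,\infty))$. We may also assume that the gradients and the pressures converge weakly. The strong local convergence, together with \eqref{Fn}, lets us pass to the limit in $F^k\cdot v^k$. So $v$ is a weak solution with force $F$ that satisfies the local energy inequality.

Estimate \eqref{tail} is preserved under weak limits. Consequently,
$$\sup_{t\ge0}\|v(t)-\theta_r*v(t)\|_2\le C2^{-j}+rC_j\qquad\text{for all }j\text{ and }r .$$
By the equation, $\theta_r*v$ is continuous in time with values in $L^2$. Thus $v$ is a uniform limit of continuous functions, and $v\in C([0,\infty);L^2_\sigma)$.

Finally, on finite time intervals $v\in L^3$ and the pressure is in $L^{3/2}$. Letting the spatial cut-off in the local energy inequality tend to $1$ gives \eqref{EI} for almost every $t_0$ and $t$. By continuity, it holds for all $0\le t_0\le t$.\qed

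\begin{remark}\label{R1}
(a) Theorem \ref{T1} makes the difference between the two sides of \eqref{EI} a continuous function of $t$. It does not show that this difference vanishes, so the question of the energy equality raised in \cite{Ga} is not settled here. The limitation comes from the norm of $X$. Our construction dissipates an energy $E$ at a cost $o(\sqrt E)$. This is enough for any loss of fixed size, but not for $n$ successive losses of size $1/n$ as $n\to\infty$. For the same reason, Theorem \ref{T2}(b) does not by itself give global regular solutions.

(b) Theorem \ref{T1} provides one continuous solution. Nothing is claimed about uniqueness.

(c) The proof of Lemma \ref{L3} gives $c=\exp(-C\eps^{-20})$ in Theorem \ref{T2}(a), for $\eps<1$.
\end{remark}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The following lemma replaces a stress by the motion of a thin ribbon of fluid. The function $e$ is the kinetic energy of the ribbon. We keep the notation \eqref{par}, and $Q=(0,1)^3$.

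\begin{lemmaA}
There is an absolute $\alpha_0>0$ with the following property. Let $u$ be a solenoidal field and $R$ a symmetric tensor, both moderate on $\R^3\times\R$ and supported in $Q[5\ell]$. Suppose that a function $e(t)$ satisfies
$$e'=\int R:\nabla u,\qquad K^{-1}\le e\le2,\qquad\|R(t)\|_1\le\alpha_0e(t).$$
Let $K$ be large and $\nu\le K^{-N}$, where $N$ depends only on finitely many of the exponents in the bounds for $u$ and $R$. Then there is a smooth solenoidal field $W$, defined for $0\le t\le1$, such that
$$\NS_\nu W=\NS_0u-\Div R+\nabla q+g,\qquad\|g(t)\|_2\le C\ell^{-5/2},\qquad\|W(t)-u(t)\|_2^2\le Ce(t).$$
The functions $W,q,g$ are supported in $Q[2\ell]$, and the $C^3$-norm of $W$ is bounded by a power of $K$.
\end{lemmaA}

\begin{proof}
We choose parameters
$$K^{-1}\gg a\gg r\gg\eta\gg\tau\gg m\gg\varsigma\gg\nu ,$$
each being a sufficiently large fixed power of the preceding one (for $\nu$, at most such a power). We put $V_0=m^{-1/2}$. The symbol $O_K(X)$ denotes a quantity bounded by $K^CX$. The symbol $O_a(X)$ denotes one bounded by $a^{-C}X$, with $C$ independent of the later parameters, and similarly for the other parameters. Only a fixed number of derivatives will be used. A field is \emph{negligible} if its $L^2$-norm is at most $C$ at each time. We carry out the construction for $-1\le t\le2$ and then restrict it to $[0,1]$.

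\emph{Step 1: decomposition of the stress.} Let $n_1,\dots,n_6$ be unit vectors along the six axes of an icosahedron. The matrices $M_j=\frac12(I-n_j\otimes n_j)$ form a basis of the symmetric matrices, and $\sum M_j=2I$. Write $-R=\sum\gamma_j^0M_j$, where $|\gamma_j^0|\le C_1|R|$. Let $\chi_0$ be a cut-off, equal to $1$ on $Q[5\ell]$ and supported in $Q[4\ell]$. Put
$$\gamma_j=\gamma_j^0+\pi,\qquad\pi=\chi_0\big(C_1(|R|^2+K^{-4})^{1/2}+c(t)\big).$$
If $\alpha_0$ is small, we can choose $c(t)\ge0$ so that
\begin{equation}\label{gam}
\gamma_j\ge0,\qquad\sum_j\gamma_jM_j=-R+2\pi I,\qquad\sum_j\int\gamma_j=2e .
\end{equation}
The functions $\gamma_j$ are moderate.

\emph{Step 2: strips.} A \emph{strip} is an isometric immersion $Z$ of $\{\sigma\in\R^2:|\sigma_2|<ca\}$ into $\R^3$ with $|\nabla^kZ|\le C_ka^{1-k}$ for $k\ge1$. Its center line is $\Gamma=Z(\cdot,0)$. Since $Z$ is isometric, $\partial_1^2Z$ is normal to the surface. The \emph{orbit} $(x,j)$ is the cylindrical band around the circle with center $x$, radius $a$ and axis $n_j$.

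Any two orbits with centers in $Q[4\ell]$ can be joined by a strip of length at most $C$ that stays within $Ca$ of the segment between the centers. To see this, we use two kinds of pieces, joined along flat parts. Write $\mathbf t=\partial_1Z$ and $\mathbf b=\partial_2Z$.
\begin{itemize}
\item A \emph{planar piece} is $Z=\Gamma(\sigma_1)+\sigma_2\mathbf b$, where $\Gamma$ is any curve in a plane normal to $\mathbf b$. It can reach any position and direction in that plane.
\item A \emph{fold} is a fixed U-shaped cylindrical bend whose rulings are parallel to $\mathbf t+\mathbf b$. It exchanges $\mathbf t$ and $\mathbf b$, up to sign.
\end{itemize}
Suppose first that the centers are within $a$ of each other. A planar piece and a fold make $\mathbf b$ perpendicular to the target axis. The new plane of motion contains the direction of that axis. So a second planar piece and a second fold bring us to the plane of the target circle, with $\mathbf b$ along its axis. A third planar piece joins the circle. After rescaling by $a$, the data range over a compact set, so the bounds are uniform. For distant centers, pass through $O(1/a)$ intermediate orbits.

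\emph{Step 3: schedule and speed.} Divide time into intervals $J$ of length $\tau$, with left end points $t_J$. Divide $Q[4\ell]$ into cells of diameter at most $\tau$. Split each $J$ into subintervals, one for each cell and each $j$, of length
$$\frac{\tau}{2e(t_J)}\int_{\rm cell}\gamma_j(x,t_J)\,dx .$$
This is possible by \eqref{gam}. To such a subinterval assign an orbit $(x,j)$ with $x$ in the cell.

A point $\Gamma(\xi(t))$ moves along a strip with speed $V=\xi'$, determined by
\begin{equation}\label{speed}
V'=V\,u(\Gamma(\xi),t)\cdot\Gamma''(\xi),\qquad mV(-1)^2=2e(-1).
\end{equation}
It revolves on an orbit until the next subinterval has begun. It then completes the current revolution and passes to the next orbit. This rule defines $Z$ and $\xi$ together.

Assume for the moment that $K^{-1}\le V/V_0\le K$. Then the point is on the scheduled orbit except for a total time $O_\tau(1/V_0)$. Let $H_*(t)$ be a quantity bounded by $B$ which, on the orbit $(x,j)$, has the form $H_j(x,\xi,t)$. Here $H_j$ is periodic in $\xi$, has $C^1$-norm at most $B$, and has mean $\bar H_j(x,t)$ over one revolution. Integration by parts in $\xi$ replaces $H_j$ by $\bar H_j$, with a total error $O_\tau(B/V_0)$. What remains is a Riemann sum. Hence
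\begin{equation}\label{avg}
\int_{-1}^tH_*=\int_{-1}^t\sum_j\int\bar H_j\,\frac{\gamma_j}{2e}\,dx\,dt'+O_K(B\tau).
\end{equation}

From \eqref{speed},
$$\frac d{dt}\log(V-u\cdot\Gamma')=-\Gamma'\otimes\Gamma':\nabla u+O_K(1/V_0).$$
The mean of $\Gamma'\otimes\Gamma'$ over a revolution is $M_j$. By \eqref{gam}, $\sum_j\int\gamma_jM_j:\nabla u=-e'$. So \eqref{avg} gives
\begin{equation}\label{energy}
mV^2=2e\,(1+O_K(a)).
\end{equation}
A continuity argument now justifies the provisional bounds on $V$. Also $V^{(i)}=O_a(V_0^i)$ for $i\ge1$.

\emph{Step 4: the ambient flow.} Let $\mathbf n$ be the unit normal of the strip. Reparametrize the normal distance $y$ in $Z(\sigma)+y\mathbf n(\sigma)$ so as to obtain a volume-preserving local chart $\Phi_0(\sigma,z)$ with $\Phi_0(\sigma,0)=Z(\sigma)$.

Let $\varphi$ be a radial bump function supported in the unit disc, normalized by $2\int\varphi^4=1$. Let $\zeta$ be an even cut-off, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. Put
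$$H=mr^{-2}\varphi^4\Big(\frac{\sigma_1-\xi(t)}r,\frac{\sigma_2}r\Big),\qquad\beta(z)=-\frac{{\rm sgn}\,z}{2\eta}\,\zeta'(z/\eta).$$
Then $\int2H\,d\sigma=m$ and $\int\beta=1$. Define a tensor $\mathsf S$ by
\begin{equation}\label{S}
\mathsf S\circ\Phi_0=2V^2H\beta\,\partial_1\Phi_0\otimes\partial_1\Phi_0,\qquad\text{so that}\qquad(\Div\mathsf S)\circ\Phi_0=2V^2\beta\,\partial_1(H\partial_1\Phi_0).
\end{equation}
The second identity holds because the chart preserves volume.

Let $\mathsf s_j$ be the mean of $\mathsf S/(mV^2)$ over one revolution on the orbit $(0,j)$. It is supported in $B_{2a}$, and $\|\mathsf s_j\|_1\le C$ and $\int\mathsf s_j=M_j+O(\eta/a)$. Set
$$\bar{\mathsf S}=\frac{mV^2}{2e}\sum_j\gamma_j*\mathsf s_j .$$
By \eqref{gam} and \eqref{energy}, $\Div\bar{\mathsf S}=-\Div R+2\nabla\pi+O_K(a)$. By \eqref{avg}, the integral $\int_{-1}^t(\mathsf S-\bar{\mathsf S})$ is $O_\eta(\tau)$, together with its spatial derivatives. Define
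$$U=u-\curl\curl\Big(E_\ell*\int_{-1}^t\Div(\mathsf S-\bar{\mathsf S})\Big).$$
Then $U-u=O_\eta(\tau)$ and $\partial_t^iU=O_\eta(V_0^{i-1})$ for $i\ge1$, in both cases with spatial derivatives. Since $\|\mathsf S\|_1+\|\bar{\mathsf S}\|_1\le C$, identity \eqref{split} gives
\begin{equation}\label{amb}
\NS_0U=\NS_0u-\Div R-\Div\mathsf S+\nabla q_1+g_1,\qquad\|g_1\|_2\le C\ell^{-5/2}.
\end{equation}
It remains to add a field that produces the term $\Div\mathsf S$.

\emph{Step 5: a chart carried by $U$.} Let $t(\sigma_1)$ be the inverse function of $\xi$. We work in the region where $|\sigma_1-\xi(t)|,|\sigma_2|\le2r$ and $|z|\le2\eta$. There $d:=t-t(\sigma_1)=O_K(r/V_0)$.

Transport the point $\Phi_0(\sigma,z)$ by the flow of $U$ from time $t(\sigma_1)$ to time $t$. The resulting map has a Jacobian $1+O_\eta(1/V_0)$ that does not depend on $t$. After a time-independent reparametrization of $z$ that fixes $z=0$, we obtain a chart $\Phi(\sigma,z,t)$ with
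$$\partial_t\Phi=U\circ\Phi,\qquad\det\nabla\Phi=1,\qquad\Phi=\Phi_0+O_\eta(1/V_0).$$
On $z=0$, with $\hat U(\sigma)=U(Z(\sigma),t(\sigma_1))$, we have more precisely
$$\Phi=Z+d\,\hat U+O_\eta(V_0^{-2}).$$
Both remainders may be differentiated by the spatial derivatives and by $V_0^{-1}\partial_t$. The function $\hat U$ and its derivatives are $O_a(1)$. Moreover $\partial_1d=-1/V+O_a(V_0^{-2})$ and $\partial_1^2d=O_a(V_0^{-2})$. Hence, on $z=0$,
\begin{gather*}
\partial_1\Phi=\partial_1Z-\hat U/V+O_a(r/V_0),\qquad\partial_2\Phi=\partial_2Z+O_a(r/V_0),\\
\partial_t\partial_1\Phi=\partial_1\hat U+O_\eta(1/V_0),\qquad\partial_1^2\Phi=\partial_1^2Z-2\partial_1\hat U/V+O_a(r/V_0).
\end{gather*}
A particle that moves through the chart with velocity $Ve_1$ has the following acceleration relative to the ambient flow:
$$\mathcal A:=V'\partial_1\Phi+2V\partial_t\partial_1\Phi+V^2\partial_1^2\Phi=V'\partial_1Z+V^2\partial_1^2Z+O_a(rV_0).$$
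Since $\partial_1^2Z$ is normal to the strip, and by \eqref{speed},
$$\mathcal A\cdot\partial_2\Phi=O_a(rV_0),\qquad\mathcal A\cdot\partial_1\Phi=V'-V\partial_1^2Z\cdot\hat U+O_a(rV_0)=O_a(rV_0).$$
So $\mathcal A$ is almost normal to the moving surface. Let $b(\sigma,t)$ be the value of $V^{-2}\mathcal A\cdot\partial_z\Phi$ at $z=0$. Then $b$ and $\nabla_\sigma b$ are $O_a(1)$. Regarding $z$ as a function of $x$, we have
\begin{equation}\label{normal}
\mathcal A=V^2b\nabla z+O_a(rV_0)\quad\text{for }|z|\le H,\qquad b\nabla z=\partial_1^2\Phi_0+O_a(\eta)\quad\text{for }|z|\le\eta .
\end{equation}

\emph{Step 6: the ribbon.} Let $|\cdot|_\varsigma$ be the absolute value, mollified by an even kernel supported in $(-\varsigma,\varsigma)$. Define
$$\Psi=\tfrac12\big(|z+H|_\varsigma-|z-H|_\varsigma\big)\zeta(z/\eta),\qquad\omega=V(\Psi_z,0,-\Psi_1),\qquad w\circ\Phi=(\nabla\Phi)\,\omega .$$
Subscripts on $\Psi$ and $H$ denote derivatives in $z$ and $\sigma_1$. The field $w$ is smooth and solenoidal. We have $\Psi_z=\chi-2H\beta$, where $\chi$ is the mollified indicator function of $\{|z|<H\}$.

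Put $W=U+w$. By \eqref{energy}, $\|W-u\|_2^2\le Ce$. Computing the acceleration in the moving chart, we find
\begin{equation}\label{acc}
\NS_0W-\NS_0U=(\nabla\Phi)\Big[\frac{V'}V\omega+V^2\mathcal D(\Psi_z,0,-\Psi_1)\Big]+2(\partial_t\nabla\Phi)\,\omega+\nabla^2\Phi(\omega,\omega),
\end{equation}
where $\mathcal D=(\Psi_z-1)\partial_1-\Psi_1\partial_z$. We examine three regions.

(i) \emph{The region $|z|\le H-\varsigma$.} Here $\Psi=z$, and \eqref{acc} equals $\mathcal A$. The region has volume at most $m=V_0^{-2}$. So the error in the first relation of \eqref{normal} has $L^2$-norm $O_a(r)$, and it is negligible.

(ii) \emph{The region $\big||z|-H\big|<\varsigma$.} Its volume is $O(\varsigma)$. Where $H>\varsigma$ and $z>0$, the function $\Psi-z$ depends only on $z-H$. Hence $\mathcal D=(\chi-1)(\partial_1+H_1\partial_z)$, which gives
$$\mathcal D\Psi_z=0,\qquad\mathcal D\Psi_1=-(\chi-1)^2H_{11}.$$
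The case $z<0$ is symmetric. Where $H\le\varsigma$, the form of $H$ gives $H_1=O_r(\varsigma^{3/4})$, and then
$$|\mathcal D\Psi_z|+|\mathcal D\Psi_1|\le C\big(|H_1|/\varsigma+|H_{11}|+H_1^2/\varsigma\big)=O_r(\varsigma^{-1/4}).$$
So in this region \eqref{acc} has $L^2$-norm $O_m(\varsigma^{1/4})$, and it is negligible. The same is true of $V^2b\chi\nabla z$.

(iii) \emph{The region $|z|\ge H+\varsigma$.} Here $\Psi=\pm H\zeta(z/\eta)$, which is $O_\eta(m)$ together with its derivatives. So \eqref{acc} equals
$$2V^2H_1\beta\,\partial_1\Phi_0\pm V^2H_{11}\zeta\,\partial_z\Phi_0+O_\eta(1/V_0).$$
The second term is $O_r(1)$ on a set of volume $O(\eta)$, so it is negligible.

Thus, up to negligible fields, \eqref{acc} equals $V^2b\chi\nabla z+2V^2H_1\beta\,\partial_1\Phi_0$. Since $|\Psi|\le H$ and $|\nabla_\sigma\Psi|\le|\nabla H|$, the tangential derivatives of $V^2b\Psi$ are $O_r(1)$ on a set of volume $O(\eta)$. Using the second relation of \eqref{normal}, we obtain, again up to negligible fields,
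$$V^2b\chi\nabla z=\nabla(V^2b\Psi)+2V^2H\beta\,\partial_1^2\Phi_0 .$$
Compare this with \eqref{S}, and recall that $\Phi-\Phi_0=O_\eta(1/V_0)$. We conclude that
$$\NS_0W-\NS_0U=\Div\mathsf S+\nabla(V^2b\Psi)+g_2,$$
with $g_2$ negligible. Finally, the derivatives of $W$ are $O_\varsigma(1)$, so $\nu\Delta W$ is negligible. Adding \eqref{amb} completes the proof.
\end{proof}

\end{document}
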